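\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Non-positive spectrum of solitary waves]{On the non-positive spectrum of solitary waves with vorticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kozlov's theorem on the spectrum of the Fr\'echet derivative along a branch of solitary water waves with vorticity. It rests on the fact that, for a non-positive eigenvalue, each nodal domain of an even eigenfunction meets both the free surface and the vertical segment below the crest. No Stokes waves, centre manifold reduction or small-amplitude expansions are used. The proof also shows that all non-positive eigenvalues are simple, for every solitary wave.
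\end{abstract}

\maketitle

\section{Introduction}

Let a steady two-dimensional gravity flow occupy the domain
$$
D=\{(X,Y)\,:\,X\in\mathbb R,\ 0<Y<\xi(X)\}
$$
between the bottom $Y=0$ and the free surface $S=\{Y=\xi(X)\}$. When the mass flux and gravity are scaled to $1$, its stream function $\Psi$ solves
\begin{equation}\label{wave}
\begin{aligned}
&\Delta\Psi+\omega(\Psi)=0\quad\text{in }D,\\
&\tfrac12|\nabla\Psi|^2+\xi=R,\quad \Psi=1\quad\text{on }S,\\
&\Psi=0\quad\text{for }Y=0.
\end{aligned}
\end{equation}
Here $R$ is the Bernoulli constant, and the vorticity function $\omega$ belongs to $C^{1,\alpha}$, $0<\alpha<1$. All H\"older norms are uniform in $X$ unless they are called local.

By a \emph{solitary wave} we mean a solution $(\Psi,\xi)\in C^{2,\alpha}(\overline D)\times C^{2,\alpha}(\mathbb R)$, even in $X$, such that $\xi$ is not constant, $\Psi_Y>0$ in $\overline D$, and
$$
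\xi(X)\to d,\qquad \Psi(X,Y)\to U(Y)\qquad\text{as }|X|\to\infty
$$
uniformly in $Y$. The limit $(U,d)$ is a uniform stream with $U'>0$ on $[0,d]$. By interpolation, $\Psi_Y$ tends to $U'$, and so $\inf\Psi_Y>0$. The Froude number $F$ is given by
$$
\frac1{F^2}=\int_0^d\frac{dY}{U'(Y)^2}.
$$
As in \cite{Koz}, we use that solitary waves are supercritical and monotone:
\begin{equation}\label{mono}
F>1,\qquad \Psi_X>0\quad\text{for }X>0,\ 0<Y\le\xi(X).
\end{equation}
This is Corollary 2.2 in \cite{KLW}, written in the variables $(X,Y)$.

Linearization of \eqref{wave} at a solitary wave leads to the spectral problem
\begin{equation}\label{spec}
\begin{aligned}
&-\Delta w-\omega'(\Psi)w=\mu w\quad\text{in }D,\\
&\partial_nw=\rho w\quad\text{on }S,\qquad w=0\quad\text{for }Y=0,
\end{aligned}
\end{equation}
where $n=\nabla\Psi/|\nabla\Psi|$ is the outward normal and
$$
\rho=\frac{1+\nabla\Psi\cdot\nabla\Psi_Y}{\Psi_Y|\nabla\Psi|}.
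$$
The Fr\'echet derivative $\mathcal A$ is the operator $-\Delta-\omega'(\Psi)$ in the space of \emph{even} functions from $L^2(D)$. Its domain consists of the even $w\in H^2(D)$ satisfying the boundary conditions in \eqref{spec}.

Let $(\Psi(t),\xi(t),R(t))$, $t>0$, be the branch of solitary waves from \cite{W,CWW} studied in \cite{Koz}, with domains $D(t)$ and operators $\mathcal A(t)$. It issues from the critical uniform stream $(U_*,d_*)$, whose Froude number is $1$:
\begin{equation}\label{limit}
(\Psi(t),\xi(t))\to(U_*,d_*)\quad\text{in }C^{2,\alpha}\quad\text{as }t\to0.
\end{equation}
In particular, the $C^{2,\alpha}$ norms stay bounded as $t\to0$, and the functions $\xi(X;t)$ and $\Psi(X,y\,\xi(X;t)/d_*;t)$ converge to $d_*$ and $U_*(y)$ uniformly on $\mathbb R\times[0,d_*]$, together with their first and second derivatives. Nothing else about the branch will be needed.

We prove the following.

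\begin{theorem}\label{main}
{\rm (i)} For every $t>0$, the bottom of the spectrum of $\mathcal A(t)$ is a simple negative eigenvalue $\mu_0(t)$, and its eigenfunction has no zeros in $D(t)$.

{\rm (ii)} If $t>0$ is small, then $\mu_0(t)$ is the only point of the spectrum of $\mathcal A(t)$ in $(-\infty,0]$.

{\rm (iii)} For every $t>0$, each eigenvalue $\mu\le0$ of $\mathcal A(t)$ is simple.
\end{theorem}

This contains the main theorem of Kozlov \cite[Theorem 1.5]{Koz}. There, (iii) is asserted for the eigenvalue $\mu=0$ of $\mathcal A(t_1)$, under the assumption that $\mu_0(t)$ is the only negative eigenvalue for $0<t<t_1$. The theorem is the spectral input for the bifurcation results in \cite[Propositions 1.6 and 1.7]{Koz} and \cite{Koz2}, whose derivation we do not repeat. For irrotational waves, the counterparts of (i) and (ii) can be found in the work of Plotnikov \cite{P} and Lin \cite{Lin}.

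The only earlier proof with vorticity known to us is that of \cite{Koz}. Its longest part concerns (ii). A small solitary wave is approached there by a branch of Stokes waves, and the sign of the second eigenvalue at the start of that branch is found from a third-order expansion. This sign is then carried over to the solitary wave by means of subharmonic bifurcation theory, the classification of near-critical waves and an invertibility theorem from \cite{W}.

We deduce both (ii) and (iii) from Lemma \ref{nodal}: if $\mu\le0$, then every nodal domain joins the free surface to the vertical segment below the crest. Since nodal domains cannot cross, only one of them reaches the crest, and (iii) follows from Hopf's lemma. For small $t$, a compactness argument shows that the eigenfunction has one sign on the vertical segment. Hence it has one sign everywhere, which gives (ii).

Several ingredients are borrowed. The use of $\Psi_X$, the fact that nodal domains reach the surface, and the idea of testing simplicity at the crest come from \cite[Sect.~4]{Koz}. Our proof of (i) is a variant of the standard argument given there. Division by $\Psi_Y$ is the linear counterpart of the partial hodograph transform, and \eqref{jacobi} is the classical Jacobi--Picone identity. Non-crossing of paths in nodal domains is used in a similar way by Frank and Lenzmann \cite{FL}; see also Fall and Weth \cite{FW} for a nodal proof of simplicity. Normalizing at a weighted maximum and passing to a limit, as in Sect.~\ref{Ssmall}, is a common device in elliptic theory. Apart from \eqref{mono} and \eqref{limit}, we rely only on textbook facts from linear elliptic theory \cite{GT}, spectral theory \cite{RS} and plane topology, and on unique continuation from open sets.

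\section{The spectral problem in divergence form}

In this section and the next, $(\Psi,\xi)$ is an arbitrary solitary wave. All functions are real. We write
$$
D_+=D\cap\{X>0\},\qquad \Gamma=\{0\}\times[0,\xi(0)],\qquad z=(0,\xi(0)).
$$

\subsection{Division by $\Psi_Y$}

Put $\sigma=\Psi_Y^2$ and $w=\Psi_Y\varphi$. Since $\Delta\Psi_Y+\omega'(\Psi)\Psi_Y=0$ in $D$ and $\partial_n\Psi_Y-\rho\Psi_Y=-1/|\nabla\Psi|$ on $S$, problem \eqref{spec} becomes
\begin{equation}\label{div}
\begin{aligned}
&-\operatorname{div}(\sigma\nabla\varphi)=\mu\sigma\varphi\quad\text{in }D,\\
&\sigma(\varphi_Y-\xi'\varphi_X)=\varphi\quad\text{on }S,\qquad\varphi=0\quad\text{for }Y=0.
\end{aligned}
\end{equation}
Here $\sigma,\xi'\in C^{1,\alpha}$. Therefore weak solutions are locally $C^{2,\alpha}$ up to the boundary, and those in $H^1(D)$ are bounded.

Differentiating \eqref{wave} in $X$, and along $S$ in the boundary conditions, shows that $\Psi_X$ solves \eqref{spec} with $\mu=0$. Hence
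$$
u=\Psi_X/\Psi_Y
$$
is a bounded odd solution of \eqref{div} with $\mu=0$. By \eqref{mono} and Hopf's lemma,
\begin{equation}\label{u}
u>0\ \text{ for }X>0,\ 0<Y\le\xi(X),\qquad u_X(0,Y)>0\ \text{ for }0<Y<\xi(0).
\end{equation}
Since $\xi'=-u$ on $S$, the regularity of $u$ gives $\xi\in C^{3,\alpha}$, and then $\Psi\in C^{3,\alpha}$. Thus multiplication by $\Psi_Y$ is an isomorphism of $H^2(D)$.

Restricting even functions to $D_+$, we can now identify $\mathcal A$ with the operator of the form
$$
Q(\varphi,\eta)=\int_{D_+}\sigma\nabla\varphi\cdot\nabla\eta\,dXdY-\int_0^\infty(\varphi\eta)(X,\xi(X))\,dX
$$
in $L^2(D_+;\sigma\,dXdY)$. The norm in this space is denoted by $\|\cdot\|$. The form is defined on
$$
V=\{\varphi\in H^1(D_+)\,:\,\varphi(X,0)=0\},
$$
and we put $Q(\varphi)=Q(\varphi,\varphi)$. From now on, an eigenfunction is a nonzero even solution $\varphi\in H^1(D)$ of \eqref{div}.

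\subsection{Two properties of the form}

Let $\varphi\in V$ and $m(X)=\int_0^{\xi(X)}\sigma^{-1}dY$. For almost every $X$ we have $\varphi(X,\xi)=\int_0^\xi\varphi_Y\,dY$ and $\varphi(X,\xi)^2=2\int_0^\xi\varphi\varphi_Y\,dY$. Consequently,
\begin{align}
\varphi(X,\xi)^2&\le m(X)\int_0^\xi\sigma\varphi_Y^2\,dY,\label{tr1}\\
\varphi(X,\xi)^2&\le\frac12\int_0^\xi\sigma\varphi_Y^2\,dY+2\int_0^\xi\sigma^{-1}\varphi^2\,dY.\label{tr2}
\end{align}

\begin{lemma}\label{finite}
The spectrum of $\mathcal A$ in $(-\infty,0]$ consists of eigenvalues of finite total multiplicity $N$. Every subspace of $V$ on which $Q\le0$ has dimension at most $N$.
\end{lemma}

\begin{proof}
Since $m(X)\to F^{-2}<1$, there are $\theta\in[1/2,1)$ and $L$ such that $m(X)\le\theta$ for $X\ge L$. Use \eqref{tr1} for $X\ge L$ and \eqref{tr2} for $X<L$. Together with Poincar\'e's inequality, this gives
$$
Q(\varphi)+2\int_{D_+\cap\{X<L\}}\sigma^{-1}\varphi^2\ge(1-\theta)\int_{D_+}\sigma|\nabla\varphi|^2\ge c\|\varphi\|_{H^1(D_+)}^2,\qquad c>0.
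$$
So $Q$ is closed and bounded below. The term added to $Q$ is a compact form on $V$ by Rellich's theorem. By Weyl's theorem, the essential spectrum therefore has a positive lower bound. This proves the first assertion, and the second follows from the min-max principle.
\end{proof}

For $\eta\in V$ with bounded support, Green's formula gives
\begin{equation}\label{green}
Q(u,\eta)=-\int_\Gamma\sigma u_X\eta\,dY.
\end{equation}
Let $f$ be a Lipschitz function on $\overline{D_+}$ with bounded support. Then $Q(u,f^2u)=0$, because $u=0$ on $\Gamma$. Since $|\nabla(fu)|^2=\nabla u\cdot\nabla(f^2u)+u^2|\nabla f|^2$, we obtain
\begin{equation}\label{jacobi}
Q(fu)=\int_{D_+}\sigma u^2|\nabla f|^2.
\end{equation}

\begin{lemma}\label{dirichlet}
If $\varphi\in V$ vanishes on $\Gamma$ and $Q(\varphi)\le0$, then $\varphi$ is a constant multiple of $u$.
\end{lemma}

\begin{proof}
Approximate $\varphi$ in $H^1(D_+)$ by Lipschitz functions $\varphi_k$ with bounded support that vanish near $\Gamma$ and near the bottom. By \eqref{u}, we may take $f=\varphi_k/u$ in \eqref{jacobi}. Along a subsequence, $\varphi_k$ and $\nabla\varphi_k$ converge almost everywhere, and Fatou's lemma yields
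$$
\int_{D_+}\sigma u^2|\nabla(\varphi/u)|^2\le Q(\varphi)\le0.
$$
Hence $\varphi/u$ is constant.
\end{proof}

\subsection{The lowest eigenvalue}

\begin{proposition}\label{ground}
The bottom $\mu_0$ of the spectrum of $\mathcal A$ is a simple negative eigenvalue, with an eigenfunction $\Phi_0$ that is positive in $D$.
\end{proposition}

\begin{proof}
By \eqref{u} and \eqref{green}, there is $\eta\in V$ with bounded support and $Q(u,\eta)<0$. Let $\chi_L(X)$ be equal to $1$ for $X\le L$, equal to $0$ for $X\ge2L$, and linear in between. Since $u$ is bounded, \eqref{jacobi} gives, for large $L$,
$$
Q(\chi_Lu+s\eta)=O(L^{-1})+2sQ(u,\eta)+s^2Q(\eta).
$$
This is negative if we fix a small $s>0$ and then take $L$ large. So $\mu_0<0$, and $\mu_0$ is an eigenvalue by Lemma \ref{finite}.

If $\Phi$ is a corresponding eigenfunction, then $|\Phi|$ also minimizes $Q(\varphi)/\|\varphi\|^2$ and is therefore an eigenfunction. By the strong maximum principle, $|\Phi|>0$ in $D$. Two functions without zeros in $D$ cannot be orthogonal, so $\mu_0$ is simple.
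\end{proof}

\section{Nodal domains and simplicity of the non-positive eigenvalues}

Let $\varphi$ be an eigenfunction with eigenvalue $\mu\le0$. Its \emph{nodal domains} are the connected components of the set $\{\varphi\ne0\}$ in the closed region $\overline{D_+}$. They are relatively open and path connected.

\begin{lemma}\label{nodal}
There are finitely many nodal domains, and each of them meets both $S$ and $\Gamma$.
\end{lemma}

\begin{proof}
For a nodal domain $G$, let $\varphi_G=\varphi$ on $G$ and $\varphi_G=0$ elsewhere. The function $\varphi$ is $C^1$ and vanishes on the relative boundary of $G$. Hence $\varphi_G\in V$ and $\nabla\varphi_G=\mathbf 1_G\nabla\varphi$ almost everywhere. It follows that
\begin{equation}\label{piece}
Q(\varphi_G)=Q(\varphi,\varphi_G)=\mu\|\varphi_G\|^2\le0,
\end{equation}
and that $Q(\varphi_G,\varphi_{G'})=0$ for $G\ne G'$. By Lemma \ref{finite}, there are at most $N$ nodal domains.

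If $G$ does not meet $S$, then $Q(\varphi_G)=\int_{D_+}\sigma|\nabla\varphi_G|^2>0$, contrary to \eqref{piece}.

If $G$ does not meet $\Gamma$, then $\varphi_G=cu$ with $c\ne0$, by \eqref{piece} and Lemma \ref{dirichlet}. Since $u$ has no zeros in $D_+$, we get $\varphi=cu$ in $D_+$. This contradicts \eqref{u}, because $\varphi_X=0$ on $\Gamma$.
\end{proof}

We will use the following consequence of the Jordan curve theorem. If four distinct points $p_1,p_2,p_3,p_4$ lie in this order on the boundary of a closed Jordan domain, then every path in that domain from $p_1$ to $p_3$ meets every path in it from $p_2$ to $p_4$.

\begin{proposition}\label{crest}
An eigenfunction $\varphi$ with eigenvalue $\mu\le0$ does not vanish at the crest $z$.
\end{proposition}

\begin{proof}
Suppose that $\varphi(z)=0$. By Lemma \ref{nodal}, each of the nodal domains $G_1,\dots,G_r$ contains a path $\gamma_k$ from a point $a_k\in\Gamma$ to a point $b_k\in S$. These paths avoid $z$. Number the domains so that $a_1$ is the highest of the points $a_k$. Choose a small open disc $B$ centred at $z$ such that $B$ does not meet $\gamma_1$ and $B\cap\overline{D_+}$ is path connected.

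If some $G_k$ with $k\ne1$ met $B$, we could join $a_k$ to $z$ by a path in $G_k\cup(B\cap\overline{D_+})$. This path would not meet $\gamma_1$. But for large $L$ both paths lie in the closed Jordan domain $\overline{D_+}\cap\{X\le L\}$, and $a_k,a_1,z,b_1$ lie in this order on its boundary. This is impossible.

Thus only $G_1$ can meet $B$. By evenness, we may assume that $\varphi\ge0$ in $B\cap D$. By unique continuation and the strong maximum principle, $\varphi>0$ there. Hopf's lemma at the point $z$ of the $C^2$ curve $S$ gives $\partial_n\varphi(z)<0$. However, the boundary condition in \eqref{div} and $\varphi(z)=0$ give $\partial_n\varphi(z)=0$.
\end{proof}

\section{Eigenfunctions for small $t$}\label{Ssmall}

\subsection{The critical uniform stream}

Put $\sigma_*=(U_*')^2$ and $\Pi=\mathbb R\times(0,d_*)$. For the critical stream and $\mu=0$, problem \eqref{div} reads
\begin{equation}\label{flat}
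\operatorname{div}(\sigma_*\nabla v)=0\ \text{ in }\Pi,\qquad\sigma_*v_y=v\ \text{ for }y=d_*,\qquad v=0\ \text{ for }y=0.
\end{equation}
The increasing function
$$
g(y)=\int_0^y\frac{ds}{\sigma_*(s)}
$$
satisfies $g(d_*)=1$, since the Froude number is $1$. Hence it solves \eqref{flat}.

\begin{lemma}\label{liouville}
There is $\delta>0$ such that every classical solution of \eqref{flat} with $|v|\le e^{\delta|X|}$ has the form $v=(a+bX)g(y)$ with constants $a$ and $b$.
\end{lemma}

\begin{proof}
The regular Sturm--Liouville problem
$$
-(\sigma_*g_k')'=\lambda_k\sigma_*g_k,\qquad g_k(0)=0,\qquad(\sigma_*g_k')(d_*)=g_k(d_*)
$$
has simple eigenvalues $\lambda_0<\lambda_1<\cdots$ and a complete orthogonal system of eigenfunctions. Since $g$ is an eigenfunction without zeros in $(0,d_*)$, we have $\lambda_0=0$ and may take $g_0=g$. Fix $0<\delta<\sqrt{\lambda_1}$. The coefficients $c_k(X)=\int_0^{d_*}\sigma_*vg_k\,dy$ satisfy $c_k''=\lambda_kc_k$ and $c_k=O(e^{\delta|X|})$ on $\mathbb R$. Therefore $c_k=0$ for $k\ge1$, and $c_0$ is affine.
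\end{proof}

\subsection{Monotonicity below the crest}

We first observe that
\begin{equation}\label{mu0}
\mu_0(t)\to0\quad\text{as }t\to0.
\end{equation}
Indeed, let $0<\varepsilon<1/2$. By \eqref{limit}, $m\le1+\varepsilon$ on $\mathbb R$ for small $t$. Add \eqref{tr1} and \eqref{tr2} with the weights $1-2\varepsilon$ and $2\varepsilon$. Since $(1-2\varepsilon)(1+\varepsilon)+\varepsilon\le1$, we get $Q(\varphi)\ge-4\varepsilon\int_{D_+}\sigma^{-1}\varphi^2$. So $-4\varepsilon(\inf\sigma)^{-2}\le\mu_0(t)<0$, and $\inf\sigma$ stays away from zero by \eqref{limit}.

\begin{proposition}\label{small}
If $t>0$ is small, then every eigenfunction $\varphi$ of $\mathcal A(t)$ with eigenvalue $\mu\le0$ satisfies $\varphi_Y\ne0$ everywhere on $\Gamma$.
\end{proposition}

\begin{proof}
Otherwise there are $t_j\to0$ and eigenfunctions $\varphi_j$ of $\mathcal A(t_j)$, with non-positive eigenvalues, such that $\partial_Y\varphi_j(0,\cdot)$ has a zero. These eigenvalues tend to $0$ by \eqref{mu0}.

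Take $\delta$ from Lemma \ref{liouville}. Since $\varphi_j$ is bounded and even, $e^{-\delta|X|}|\varphi_j|$ attains its maximum over $\overline{D(t_j)}$ at a point $(X_j,Y_j)$ with $X_j\ge0$. Normalize $\varphi_j(X_j,Y_j)=1$ and put
$$
v_j(X,y)=\varphi_j\big(X+X_j,\ y\,\xi(X+X_j;t_j)/d_*\big),\qquad(X,y)\in\overline\Pi.
$$
Then
\begin{equation}\label{bound}
\max_y|v_j(0,y)|=1,\qquad|v_j(X,y)|\le e^{\delta(|X+X_j|-X_j)}\le e^{\delta|X|}.
\end{equation}

In the new variables, \eqref{div} is a uniformly elliptic equation in $\Pi$, with the Dirichlet condition for $y=0$ and a uniformly oblique condition for $y=d_*$. By \eqref{limit}, the coefficients of the equation are bounded in $C^{\alpha}$, those of the boundary condition are bounded in $C^{1,\alpha}$, and all of them converge uniformly to the coefficients of \eqref{flat}. By \eqref{bound} and the local Schauder estimates \cite[Chapter 6]{GT}, the $v_j$ are bounded in $C^{2,\alpha}$ on each compact subset of $\overline\Pi$. So a subsequence converges in $C^2$ on these subsets to a solution $v$ of \eqref{flat}. Lemma \ref{liouville} and \eqref{bound} give
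$$
v=(a+bX)g(y),\qquad|a|=1.
$$

If $X_j$ were unbounded along this subsequence, \eqref{bound} would imply $|a+bX|\le e^{\delta X}$ for all $X\in\mathbb R$, which fails as $X\to-\infty$. We may therefore assume that $X_j\to X_\infty<\infty$. Each $v_j$ is symmetric about the line $X=-X_j$. Hence $v$ is symmetric about $X=-X_\infty$, and $b=0$. It follows that
$$
\partial_yv_j(-X_j,y)\to a/\sigma_*(y)\quad\text{uniformly on }[0,d_*].
$$
So $\partial_Y\varphi_j(0,\cdot)$ has no zeros for large $j$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Since $\Psi_Y>0$, the functions $w$ and $\varphi=w/\Psi_Y$ have the same sign. Thus assertion (i) is Proposition \ref{ground}.

To prove (ii), let $t$ be as in Proposition \ref{small}, and let $\mu\le0$ belong to the spectrum of $\mathcal A(t)$. By Lemma \ref{finite}, it has an eigenfunction $\varphi$. Since $\varphi(0,0)=0$ and $\varphi_Y\ne0$ on $\Gamma$, we may assume that $\varphi\ge0$ on $\Gamma$. Every nodal domain meets $\Gamma$ by Lemma \ref{nodal}, so $\varphi\ge0$ in $D_+$. Then $\varphi$ is not orthogonal to $\Phi_0$, and therefore $\mu=\mu_0(t)$.

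Finally, if an eigenvalue $\mu\le0$ had two linearly independent eigenfunctions, a nontrivial linear combination of them would vanish at the crest. Proposition \ref{crest} excludes this, which proves (iii). \qed

\end{document}
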